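\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjectureJ}{Jackson's conjecture}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollaryC}{Corollary C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem*{theoremE}{Theorem E}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{Flow roots of $3$-connected graphs in the interval $(1,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jackson conjectured in 2003 that a $3$-connected graph has no flow root in $(1,2)$ unless it is Eulerian. We disprove this with a simple planar graph on $15$ vertices. We then show that the flow roots of simple, $3$-connected, non-Eulerian planar graphs are dense in $[1.96,2]$. By duality, the corresponding conjecture on chromatic roots fails for planar graphs. As consequences, we find $3$-connected planar graphs with arbitrarily many flow roots in $(1,2)$, and with a flow root of any given multiplicity at $2$. Finally, we construct a $3$-connected non-bipartite graph with a chromatic root in $(1,1.9)$, which improves a bound of Royle.
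\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

For a graph $G$ and a positive integer $t$, the flow polynomial
\[F(G,t)\]
counts the nowhere-zero $\mathbb Z/t\mathbb Z$-flows on $G$. Its zeros are the \textit{flow roots} of $G$. Wakelin \cite{Wakelin} showed that bridgeless graphs have no flow roots in $(1,32/27]$. The graphs which show that this interval is maximal have many $2$-vertex cuts, so one expects much more to be true of $3$-connected graphs.

There is one evident obstruction. If $G$ is $2$-connected with $n$ vertices and $m$ edges, then $F(G,t)$ has sign $(-1)^{m-n}$ just to the right of $1$. If $G$ is Eulerian, then $F(G,2)=1$. An Eulerian graph with $m-n$ odd therefore has a flow root in $(1,2)$. Jackson proposed that for $3$-connected graphs nothing else can happen.

\begin{conjectureJ}[{\cite[Conjecture 32]{JacksonSurvey}}]
Let $G$ be $3$-connected, with $n$ vertices and $m$ edges.
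\begin{enumerate}
\item We have $(-1)^{m-n}F(G,t)>0$ on $(1,\phi)$, where $\phi\approx1.749$ is the flow root of $K_5$ in $(1,2)$.
\item Unless $G$ is Eulerian with $m-n$ odd, the same inequality holds on all of $(1,2)$.
\end{enumerate}
\end{conjectureJ}

The main purpose of this paper is to disprove (ii). We show that it fails for simple planar graphs, and that it fails on a dense subset of an interval.

\subsection{Counterexamples}
Our first result is an explicit infinite family.

\begin{theoremA}[Theorem \ref{thm:counter}]
There are infinitely many simple, $3$-connected, $4$-edge-connected, non-Eulerian planar graphs with a flow root in $(1,2)$. One of them has $15$ vertices and $32$ edges.
\end{theoremA}

\subsection{Density of flow roots}
One could still hope that the exceptions to (ii) contribute only a discrete set of roots. This is not so.

\begin{theoremB}[Theorem \ref{thm:dense}]
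The flow roots of simple, $3$-connected, non-Eulerian planar graphs are dense in $[1.96,2]$. Equivalently, the chromatic roots of $3$-connected non-bipartite planar graphs are dense in $[1.96,2]$.
\end{theoremB}

\begin{corollaryC}[Corollary \ref{cor:many}]
Let $k\geq1$. Among simple, $3$-connected, non-Eulerian planar graphs, there is one with at least $k$ distinct flow roots in $(1,2)$, and one for which $2$ is a flow root of multiplicity exactly $k$.
\end{corollaryC}

Graphs in \cite{JacksonSurvey} may have multiple edges. With that convention, part (i) is false as well.

\begin{theoremD}[Theorem \ref{thm:multi}]
The flow roots of $3$-connected non-Eulerian planar multigraphs, with all edge multiplicities at most two, are dense in $[1.68,2]$.
\end{theoremD}

We stress that Theorem D uses parallel edges. We do not decide (i) for simple graphs.

\subsection{Relation to existing results}

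\subsubsection{Zero-free intervals}
The conclusion of (ii) was known in several cases. Jackson \cite{JacksonNearCubic} proved that a bridgeless graph has no flow root in $(1,2)$ if at most one vertex has degree greater than three. Dong \cite{Dong} proved this whenever the set $W$ of such vertices is dominated by a component of $G-W$; see \cite{DongSurvey} for a survey. By a theorem of Dong and Jackson \cite{DongJackson}, $3$-connected planar graphs have no chromatic roots in $(1,1.204]$.

The flow root $2$ is simple for $3$-connected cubic graphs \cite{JacksonNearCubic}, in contrast with Corollary C. Dong and Koh \cite{DongKoh} constructed $3$-connected graphs for which $2$ is a multiple chromatic root.

\subsubsection{Royle's graphs}
Jackson also conjectured that a $3$-connected graph has no chromatic root in $(1,2)$ unless it is bipartite of odd order \cite[Conjecture 5]{JacksonSurvey}. Royle \cite{Royle} disproved this, and his paper is the work closest to ours. His graphs contain $K_{3,3}$, so they have no planar duals and give no information about flows. As far as we know, neither a planar counterexample to the chromatic conjecture nor any counterexample to (ii) has appeared before.

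Our proof of Theorem A uses Royle's five-vertex frame and his method of differentiating at $t=2$. The new ingredient is a planar substitute for $K_{3,3}$ which behaves in the same way at $t=2$.

The smallest root that Royle found is $1.9026\ldots$, and he asked whether a $3$-connected non-bipartite graph can have a smaller root in $(1,2)$ \cite[Section 3]{Royle}. Our formulas show that it can.

\begin{theoremE}[Theorem \ref{thm:royle}]
There is a $3$-connected non-bipartite graph on $37$ vertices with a chromatic root in $(1,1.9)$.
\end{theoremE}

\subsubsection{Density theorems}
Thomassen \cite{Thomassen} proved that chromatic roots are dense in $[32/27,\infty)$, and that those of planar graphs are dense in $[32/27,3]$. The idea of balancing many copies of two gadgets, which we use in Lemma \ref{lem:balance}, comes from that work; see also Sokal \cite{Sokal}. Thomassen's graphs are glued along pairs of vertices. We glue along paths with three vertices, which preserves $3$-connectivity. The difficulty is then to find a gadget which favours giving the two ends of the path the same colour. This is done in Proposition \ref{prop:expanding}.

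\subsection{Future directions}
Our examples have many $3$-vertex cuts.

\begin{question}
Does part (ii) of Jackson's conjecture hold for simple $4$-connected graphs?
\end{question}

We have not optimized the constant $1.96$. Part (i), if true for simple graphs, would place the answer to the next question between $\phi$ and $1.96$.

\begin{question}
What is the least $\xi$ such that the flow roots of simple $3$-connected graphs are dense in $[\xi,2]$?
\end{question}

\subsection{Conventions}
From now on, graphs are finite and simple unless they are called multigraphs. The chromatic polynomial of $G$ is $P(G,t)$. Throughout, we write
\[p=2-t,\qquad q=t-1=1-p,\qquad u=3-t=1+p.\]
Thus a vertex whose neighbours use one, two or three colours has $q$, $-p$ or $-u$ available colours, respectively. We prove polynomial identities by counting colourings for large integers $t$.

\section{Background}

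\subsection{Duality and signs}
Let $G$ be a connected plane graph with dual multigraph $G^*$. Tutte \cite{Tutte} showed that
\begin{equation}\label{eq:dual}
P(G,t)=t\,F(G^*,t).
\end{equation}
We use the following standard facts. If $G$ is $3$-connected, then $G^*$ is simple and $3$-connected. The dual $G^*$ is Eulerian if and only if $G$ is bipartite. The minimal edge cuts of $G^*$ correspond to the cycles of $G$. Subdividing an edge of $G$ doubles the corresponding edge of $G^*$.

\begin{theorem}[Jackson \cite{Jackson93}]\label{thm:sign}
If $G$ is $2$-connected with $n$ vertices, then $(-1)^nP(G,t)>0$ for all $t\in(1,32/27]$.
\end{theorem}

\subsection{Pieces}

\begin{definition}
A \textit{piece} is a graph with an ordered triple $(a,b,c)$ of pairwise non-adjacent vertices, called its \textit{terminals}. The other vertices form its \textit{interior}. A piece is \textit{planar} if it can be drawn in a disc with its terminals on the boundary.
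\end{definition}

The number of extensions of a colouring of the terminals to a proper $t$-colouring of the piece is a polynomial in $t$. It depends only on which terminals have equal colours. All our pieces have an automorphism fixing $a$ and exchanging $b$ and $c$, so there are four such polynomials:
\[
\begin{array}{c|c|c|c}
E&D&M&N\\ \hline
a=b=c& b=c\neq a& a=b\neq c\ \text{ or }\ a=c\neq b& \text{all different}
\end{array}
\]
We call $(E,D,M,N)$ the \textit{weights} of the piece. Here and below, an equation between vertices refers to their colours.

\begin{example}
The \textit{star} $S$ has one interior vertex, adjacent to all three terminals. Its weights are $(q,-p,-p,-u)$.
\end{example}

\subsubsection{Substitution}
A piece is \textit{admissible} if its interior is connected, every terminal has a neighbour in the interior, and every interior vertex $v$ is joined to the three terminals by three paths which meet only at $v$.

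\begin{lemma}\label{lem:subst}
Let $v$ be a vertex of degree three in a $3$-connected graph $G$, and let $A$ be an admissible piece. Form $G'$ by identifying the terminals of $A$ with the neighbours of $v$ in $G-v$. Then $G'$ is $3$-connected. If $G$ and $A$ are planar, then so is $G'$.
\end{lemma}

\begin{proof}
Planarity is clear. Let $Z$ be a set of at most two vertices of $G'$. Every non-terminal vertex has three paths to the terminals which are otherwise disjoint. This holds in $A$ by assumption, and in $G-v$ by Menger's theorem. It therefore suffices to connect the terminals outside $Z$ to one another in $G'-Z$.

If $Z$ misses the interior of $A$, they are connected through that interior. Otherwise $Z$ contains at most one vertex of the $2$-connected graph $G-v$, and they are connected there.
\end{proof}

\subsubsection{Adding legs}
Given a piece $A$, let $L(A)$ be obtained by attaching a new leaf to each terminal and taking these leaves as the terminals.

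\begin{lemma}\label{lem:legs}
Let $A$ have weights $(E,D,M,N)$, and put $\sigma=D+2M$. Then $L(A)$ has weights
\begin{align*}
E'&=q\,(E-p\sigma+puN),\\
D'&=qD-pE+p^2\sigma-p(1+p^2)N,\\
M'&=qM-pE+p^2\sigma-p(1+p^2)N,\\
N'&=-uE+(1+p^2)\sigma-(1+2p+p^3)N.
\end{align*}
\end{lemma}

\begin{proof}
Write $\delta$ for the indicator that the listed terminals have the same colour. The number of extensions to $A$ is
\[N+(D-N)\delta_{bc}+(M-N)(\delta_{ab}+\delta_{ac})+(E-\sigma+2N)\delta_{abc}.\]
Let $a',b',c'$ be the new leaves, and sum over $a\neq a'$, $b\neq b'$ and $c\neq c'$. The constant function $1$ sums to $q^3$. The function $\delta_{bc}$ sums to $q(\delta_{b'c'}-p)$, and similarly for the other pairs. The function $\delta_{abc}$ sums to $q$, $-p$ or $-u$, according as the leaves use one, two or three colours. Collecting terms gives the formulas.
\end{proof}

\section{Counterexamples}

In this section we construct a sequence of planar pieces $A_j$ and use them to prove Theorem A. We then give a non-planar construction which proves Theorem E.

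\subsection{Main result: planar counterexamples}

\begin{definition}\label{def:A}
For $j\geq0$, the piece $A_j$ has vertices $b$, $c$, $s$, $a_0,\dots,a_j$, $x_1,\dots,x_j$ and $y_1,\dots,y_j$. Its edges join
\[s\text{ to }a_0,b,c;\qquad x_i\text{ to }a_{i-1},a_i,b;\qquad y_i\text{ to }a_{i-1},a_i,c\qquad(1\leq i\leq j).\]
Its terminals are $(a_j,b,c)$.
\end{definition}

Thus $A_0=S$, and $A_1$ is the cube with one vertex removed. The piece $A_j$ is bipartite, with $3j+1$ interior vertices and $6j+3$ edges.

\begin{definition}
For $i,j\geq1$, the graph $X_{i,j}$ consists of five vertices $h,v_1,v_2,v_3,v_4$, the two edges $v_1v_2$ and $v_3v_4$, a copy of $A_i$ with terminals $(h,v_1,v_3)$, and a copy of $A_j$ with terminals $(h,v_2,v_4)$.
\end{definition}

\begin{theorem}[Theorem A]\label{thm:counter}
Let $i,j\geq2$ be even. Then $X_{i,j}$ is a $3$-connected, triangle-free, non-bipartite planar graph with a chromatic root in $(1,2)$. Its dual is a simple, $3$-connected, $4$-edge-connected, non-Eulerian graph with $3(i+j)+3$ vertices, $6(i+j)+8$ edges, and a flow root in $(1,2)$.
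\end{theorem}

\subsubsection{Proof of Theorem \ref{thm:counter}}
We first record the structure and the weights of $A_j$.

\begin{lemma}\label{lem:Astructure}
The piece $A_j$ is planar and admissible. For $j\geq1$, its terminals lie on a cycle and it is $2$-connected.
\end{lemma}

\begin{proof}
Draw $s,a_0,\dots,a_j$ in this order on a vertical line, with $b$ and the $x_i$ on the left, and $c$ and the $y_i$ on the right. This gives a plane drawing. For $j\geq 1$, its outer cycle is $a_jx_jbscy_j$.

The interior is connected and contains a neighbour of each terminal. Let $\Pi_i$ be the path $a_ix_{i+1}a_{i+1}\cdots x_ja_j$. The required triples of paths are as follows.
\begin{itemize}
\item From $s$, take $sb$, $sc$, and $sa_0$ followed by $\Pi_0$.
\item From $a_i$ with $i<j$, take $\Pi_i$, $a_iy_{i+1}c$ and $a_ix_ib$, where $x_0$ means $s$.
\item From $x_i$, take $x_ib$, $x_ia_{i-1}y_ic$, and $x_ia_i$ followed by $\Pi_i$. The case of $y_i$ is symmetric.
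\end{itemize}
For $j\geq1$, these paths and the outer cycle show that no vertex disconnects $A_j$.
\end{proof}

\begin{lemma}\label{lem:Aweights}
The weights $(E_j,D_j,M_j,N_j)$ of $A_j$ satisfy
\begin{equation}\label{eq:rec}
\begin{aligned}
E_{j+1}&=q^2E_j+qp^2D_j, & M_{j+1}&=(p^2-pq)M_j-p^2uN_j,\\
D_{j+1}&=p^2E_j+(p^2-pu^2)D_j,\qquad & N_{j+1}&=2puM_j+(p^2-u^3)N_j.
\end{aligned}
\end{equation}
For $j\geq1$, the polynomials $D_j$ and $M_j$ are divisible by $p^2$. At $t=2$ we have $E_j=1$ and $N_j=(-1)^{j+1}$.
\end{lemma}

\begin{proof}
Fix the colours of $a=a_{j+1}$, $b$ and $c$. We sum over the colour of $a_j$, multiplying the weight of $A_j$ by the numbers of colours available at $x_{j+1}$ and $y_{j+1}$.
\begin{itemize}
\item If $a=b=c$, then $a_j=a$ contributes $q^2E_j$. Each of the other $q$ colours contributes $p^2D_j$.
\item If $b=c\neq a$, then $a_j=b$ contributes $p^2E_j$ and $a_j=a$ contributes $p^2D_j$. Each of the other $-p$ colours contributes $u^2D_j$.
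\item If $a=b\neq c$, then $a_j=b$ contributes $-pqM_j$ and $a_j=c$ contributes $p^2M_j$. Each of the other $-p$ colours contributes $puN_j$.
\item If all three differ, then $a_j=b$ and $a_j=c$ each contribute $puM_j$, and $a_j=a$ contributes $p^2N_j$. Each of the other $-u$ colours contributes $u^2N_j$.
\end{itemize}
This proves \eqref{eq:rec}. Starting from the weights $(q,-p,-p,-u)$ of $A_0$, we get $D_1=M_1=p^2(2+p^2)$. The remaining assertions follow by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Write $X=X_{i,j}$, and let $W$ be the wheel with hub $h$ and rim $v_1v_2v_4v_3$. We obtain $X$ from $W$ by replacing two triangular faces by planar pieces, so $X$ is planar. It is triangle-free, since the pieces are bipartite and neither $v_1v_2$ nor $v_3v_4$ lies in a triangle. It has a $5$-cycle through $h$, $v_1$ and $v_2$.

We check that $X$ is $3$-connected. Let $Z$ be a set of at most two vertices. By admissibility, it suffices to connect the vertices of $W-Z$ in $X-Z$. Suppose that in each piece the surviving terminals remain connected. Then we are done, because $W$ is $3$-connected. Otherwise, by Lemma \ref{lem:Astructure}, both vertices of $Z$ lie in one piece. The other piece loses at most the vertex $h$, so it remains connected. Every vertex of $W-Z$ belongs to it or has a neighbour in it. Hence $X-Z$ is connected.

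We now compute $P(X,t)$ modulo $p^2$, following \cite[Lemma 4]{Royle}. Sum over the colourings of the five vertices of $W$. By Lemma \ref{lem:Aweights}, we may discard the colourings in which one of the two terminal triples uses exactly two colours. The triples cannot both be monochromatic, since they share $h$ and $v_1v_2$ is an edge. There are $t(t-1)(t-2)$ colourings in which a given triple is monochromatic and the other uses three colours. There are
\[P(W,t)=t(t-1)(t-2)(t^2-5t+7)\]
colourings in which both use three colours. Therefore
\[P(X,t)\equiv t(t-1)(t-2)\bigl(E_iN_j+N_iE_j+(t^2-5t+7)N_iN_j\bigr)\pmod{p^2}.\]
Since $i$ and $j$ are even, we obtain
\[P(X,2)=0,\qquad P'(X,2)=2(-1-1+1)=-2.\]
So $P(X,t)$ is positive just to the left of $2$. On the other hand, $X$ has an odd number $3(i+j)+7$ of vertices, so $P(X,t)$ is negative just to the right of $1$ by Theorem \ref{thm:sign}. Hence it has a root in $(1,2)$.

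The assertions about the dual follow from \eqref{eq:dual}, the facts listed after it, and Euler's formula.
\end{proof}

\subsection{A smaller chromatic root}
Let $B_0$ be the union of three stars on the same terminals. Let $B_{k+1}$ be obtained from $L(B_k)$ by adding one star on its terminals. Let $H$ be obtained from $L(B_7)$ by joining its terminals in a triangle.

Explicitly, $H$ consists of three paths with vertices at levels $0,\dots,8$. They are linked by three stars at level $0$, one star at each of the levels $1,\dots,7$, and a triangle at level $8$.

\begin{theorem}[Theorem E]\label{thm:royle}
The graph $H$ has $37$ vertices, is $3$-connected and non-bipartite, and has a chromatic root in $(1,1.9)$.
\end{theorem}

\begin{proof}
Deleting at most two vertices leaves one of the three paths intact. Every star centre is adjacent to this path. Every vertex $v$ of the other two paths has three routes to it, with no common vertex other than $v$ before they reach it:
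\begin{itemize}
\item at level $0$, use the three stars;
\item at levels $1,\dots,7$, cross over at the same level and at the two adjacent levels;
\item at level $8$, use the two routes in the triangle and the star at level $7$.
\end{itemize}
So $H$ is $3$-connected. It contains a triangle, so it is not bipartite.

Set $t=19/10$. By symmetry, the weights of $B_k$ have the form $\nu_k(-\alpha_k,\beta_k,\beta_k,1)$, as long as the last weight $\nu_k$ is non-zero. We have $\nu_0=-1.331$, $\alpha_0=729/1331$ and $\beta_0=1/1331$. Put
\[\gamma_k=1.201-1.1\alpha_k-3.03\beta_k.\]
By Lemma \ref{lem:legs}, the last weight of $L(B_k)$ is $-\gamma_k\nu_k$. Adding a star multiplies the four weights by $(0.9,-0.1,-0.1,-1.1)$. The same lemma therefore gives $\nu_{k+1}=1.1\gamma_k\nu_k$ and
\[\alpha_{k+1}=\frac{9\,(0.9\alpha_k+0.27\beta_k-0.099)}{11\gamma_k},\qquad
\beta_{k+1}=\frac{0.101-0.1\alpha_k-0.93\beta_k}{11\gamma_k}.\]
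All coefficients here are exact. The resulting rational numbers, rounded to five places, are:
\[
\begin{array}{c|cccccccc}
k&0&1&2&3&4&5&6&7\\ \hline
\alpha_k&.54771&.54085&.54492&.55215&.56926&.61109&.72641&1.18695\\
\beta_k&.00075&.00694&.00629&.00635&.00631&.00625&.00608&.00538\\
\gamma_k&.59624&.58503&.58254&.57441&.55569&.50986&.38354&-.12096
\end{array}
\]
Thus $\nu_7<0$ and $\gamma_7<0$, so at $t=1.9$ we have
\[P(H,t)=t(t-1)(t-2)(-\gamma_7\nu_7)>0.\]
As $H$ has odd order, Theorem \ref{thm:sign} gives a root in $(1,1.9)$.
\end{proof}

\section{Density of flow roots}

We now turn to Theorem B. We construct $3$-connected planar graphs whose chromatic polynomials are sums of two products, and choose the factors so that the two products cancel near a prescribed point.

\subsection{Main result: density below $2$}

\begin{theorem}[Theorem B]\label{thm:dense}
The chromatic roots of $3$-connected planar graphs with at least two triangular faces are dense in $[1.96,2]$. In particular, so are the flow roots of simple, $3$-connected, non-Eulerian planar graphs.
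\end{theorem}

\subsubsection{Links and chains}

\begin{definition}
A \textit{link} is a plane graph $Q$ whose outer boundary is a $4$-cycle $bzcz'$, with $b$ and $c$ non-adjacent. Fix a proper colouring of the path $bzc$. Its number of extensions to $Q$ is denoted by $\lambda_0(Q)$ if $b=c$, and by $\lambda_1(Q)$ if $b\neq c$.

The \textit{chain} of links $Q_1,\dots,Q_k$ is obtained by identifying the path $bz'c$ of $Q_i$ with the path $bzc$ of $Q_{i+1}$, for each $i<k$.
\end{definition}

A chain $G$ is a plane graph. Colouring its first path $bzc$, and then its links in order, gives
\begin{equation}\label{eq:chain}
P(G,t)=t(t-1)\Bigl(\prod_{i=1}^k\lambda_0(Q_i)+(t-2)\prod_{i=1}^k\lambda_1(Q_i)\Bigr).
\end{equation}

\begin{example}
Let $I$ be the link consisting of the $4$-cycle and the edge $zz'$. It has two triangular faces, and $\lambda_0(I)=t-2$ and $\lambda_1(I)=t-3$.
\end{example}

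\begin{lemma}\label{lem:balance}
Let $Q$ be a link such that $\lambda_0(Q)$ does not vanish at $t=3$, and $\lambda_0(Q)>\lambda_1(Q)>0$ on an open interval $J\subseteq(1,2)$. For $m,n\geq1$, let $G_{m,n}$ be the chain of $m$ copies of $Q$ and $n$ copies of $I$. Then the chromatic roots of the graphs $G_{m,n}$ are dense in $J$.
\end{lemma}

\begin{proof}
Put $r=\lambda_0(Q)/\lambda_1(Q)$, and define continuous functions on $J$ by
\[\theta(t)=\frac{\log r(t)}{\log(u/p)}>0,\qquad \kappa(t)=\frac{\log(1/p)}{\log(u/p)}>0.\]
By \eqref{eq:chain}, a point $t\in J$ is a chromatic root of $G_{m,n}$ if and only if $r^m(p/u)^n=p$. Equivalently,
\begin{equation}\label{eq:balance}
m\theta(t)+\kappa(t)=n.
\end{equation}

We claim that $\theta$ is not constant on any open subinterval of $J$. If it were, differentiation would give an identity of rational functions
\[\frac{r'}{r}=\theta\Bigl(\frac1{t-3}-\frac1{t-2}\Bigr).\]
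Comparing residues, $r$ would vanish at $t=3$ to the positive order $\theta$. This contradicts the hypothesis on $\lambda_0(Q)$.

So any open subinterval contains points $t_1,t_2$ with $\theta(t_1)\neq\theta(t_2)$. For large $m$, the values of $m\theta+\kappa$ at these points are positive and differ by more than one. Some positive integer $n$ lies between them, and \eqref{eq:balance} then has a solution between $t_1$ and $t_2$.
\end{proof}

\subsubsection{A link with $\lambda_0>\lambda_1$}

\begin{definition}
Let $A$ be a planar piece. The link $Q(A)$ is obtained from the cycle $bzcz'$ by adding two vertices $y,y'$, the edges $zy$ and $z'y'$, a copy of $A$ with terminals $(b,y,y')$, and a star with terminals $(c,y,y')$.
\end{definition}

\begin{lemma}\label{lem:chainconn}
If $A$ is planar and admissible, then every chain of $k\geq2$ links, each equal to $I$ or $Q(A)$, is $3$-connected.
\end{lemma}

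\begin{proof}
By repeated use of Lemma \ref{lem:subst}, we may assume $A=S$. Let $G$ be the chain, and let $z_0,\dots,z_k$ be the successive copies of $z$ and $z'$. Each is adjacent to both $b$ and $c$. The graph $K=G-\{b,c\}$ is a string of edges and $4$-cycles running from $z_0$ to $z_k$. Let $Z$ be a set of two vertices.

If $Z=\{b,c\}$, then $G-Z=K$ is connected. If $Z=\{b,v\}$ with $v\in K$, then every component of $K-v$ contains $z_0$ or $z_k$, and so is joined to $c$. The case $Z=\{c,v\}$ is the same.

Finally, suppose $Z\subseteq K$. Some $z_i$ survives and connects $b$ to $c$. Every vertex of $K$ either has a neighbour in $\{b,c\}$, or is a copy of $y$ or $y'$ and has three neighbours which do. So $G-Z$ is connected.
\end{proof}

\begin{lemma}\label{lem:lambda}
If $A$ has weights $(E,D,M,N)$, then
\begin{align*}
\lambda_0(Q(A))&=q^2E+2qp^2M+p^3(uN-D),\\
\lambda_1(Q(A))&=p^2E-p(q+u^2)D-2p(u^2-p)M+(u^4-2p^2u)N.
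\end{align*}
\end{lemma}

\begin{proof}
We sum over the colours of $y\neq z$ and $y'$. Each choice is weighted by the number of extensions to $A$, to the centre of the star, and to $z'$. Write $\circ$ and $\bullet$ for two different colours not used on $b$ or $c$. When $b=c$, the total contributions of the possible patterns are
\[
\begin{array}{c|ccccc}
(y,y')&(b,b)&(b,\circ)&(\circ,b)&(\circ,\circ)&(\circ,\bullet)\\ \hline
&q^2E&qp^2M&qp^2M&-p^3D&p^3uN
\end{array}
\]
When $b\neq c$, they are
\[
\begin{array}{c|ccccc}
(y,y')&(b,b)&(c,c)&(b,c)&(c,b)&(\circ,\circ)\\ \hline
&p^2E&-pqD&p^2M&p^2M&-pu^2D\\[1.5ex]
(y,y')&(b,\circ)&(\circ,b)&(c,\circ)&(\circ,c)&(\circ,\bullet)\\ \hline
&-pu^2M&-pu^2M&-p^2uN&-p^2uN&u^4N
\end{array}
\]
Adding these gives the formulas.
\end{proof}

We apply this to the piece
\[R=L(A_2).\]

\begin{remark}
At $t=2$, the piece $A_2$ has weights $(1,0,0,-1)$. The two non-zero entries cancel in the last formula of Lemma \ref{lem:legs}, and $R$ has weights $(1,0,0,0)$. Hence $\lambda_0(Q(R))=1$ and $\lambda_1(Q(R))=0$ at $t=2$. This cancellation is the reason for the next proposition.
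\end{remark}

\begin{proposition}\label{prop:expanding}
The piece $R$ is planar and admissible. For $1.96\leq t<2$ we have
\[\lambda_0(Q(R))>\lambda_1(Q(R))>0.\]
Moreover, $\lambda_1(Q(R))$ has a simple zero at $t=2$.
\end{proposition}

\begin{proof}
Planarity is clear, and the interior of $R$ is the connected graph $A_2$. The three paths from an interior vertex of $A_2$ extend along the legs. From a terminal of $A_2$, take its own leg, and the two arcs of the outer cycle of $A_2$ to the other terminals followed by their legs. So $R$ is admissible.

Let $0<p\leq1/25$. In Appendix \ref{app} we compute the weights of $R$ and show that
\begin{equation}\label{eq:bounds}
1-7p\leq E\leq1,\qquad 0<D,M<14p^2,\qquad 13p\leq N\leq13p+27p^2.
\end{equation}
In particular $uN>D$. By Lemma \ref{lem:lambda},
\[\lambda_0\geq q^2(1-7p)\geq(0.96)^2(0.72)>0.663,\]
whereas
\[\lambda_1\leq p^2+u^4(13p+27p^2)\leq0.0016+(1.17)(0.5632)<0.661.\]
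Since $(q+u^2)+2(u^2-p)<5$ and $u^4-2p^2u>1$, we also have $\lambda_1>13p-70p^3>0$. These bounds show that $\lambda_1=13p+O(p^2)$, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
The link $Q(R)$ is bipartite, with $b$ and $c$ on the same side. Hence $\lambda_0(Q(R))$ is positive at $t=3$. By Proposition \ref{prop:expanding} and Lemma \ref{lem:balance}, the chromatic roots of the chains $G_{m,n}$ built from $Q(R)$ and $I$ are dense in $[1.96,2]$. These plane graphs are $3$-connected by Lemma \ref{lem:chainconn}, and have at least two triangular faces. Their duals are therefore simple, $3$-connected and non-Eulerian, and we conclude by \eqref{eq:dual}.
\end{proof}

\subsection{Application: numbers of roots and multiplicities}

\begin{corollary}[Corollary C]\label{cor:many}
For each $k\geq1$, there are simple, $3$-connected, non-Eulerian planar graphs $G$ and $G'$ such that $F(G,t)$ has at least $k$ distinct zeros in $(1,2)$, and $F(G',t)$ has a zero of multiplicity exactly $k$ at $t=2$.
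\end{corollary}

\begin{proof}
We construct the duals. Let $G_1$ and $G_2$ be $3$-connected planar graphs, each with at least two triangular faces. Gluing them along a triangular face gives another such graph, with chromatic polynomial
\[\frac{P(G_1,t)P(G_2,t)}{t(t-1)(t-2)}.\]
By Theorem \ref{thm:dense}, we can accumulate $k$ distinct roots in $(1,2)$ in this way.

For the second assertion, take the chain of $k-1$ copies of $Q(R)$ and two copies of $I$, and add the edge $bc$ in its outer face. This graph is planar, $3$-connected and non-bipartite. Its chromatic polynomial is
\[t(t-1)(t-2)(t-3)^2\lambda_1(Q(R))^{k-1},\]
which vanishes to order exactly $k$ at $t=2$ by Proposition \ref{prop:expanding}.
\end{proof}

\subsection{Application: multigraphs}
When parallel edges are allowed in the dual, a much smaller link suffices.

\begin{theorem}[Theorem D]\label{thm:multi}
The flow roots of $3$-connected non-Eulerian planar multigraphs, with all edge multiplicities at most two, are dense in $[1.68,2]$.
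\end{theorem}

\begin{proof}
Let $Q$ be obtained from the cycle $bzcz'$ by adding a vertex $y$ adjacent to all four vertices, and then subdividing $yb$ and $yc$ once each. Summing over the colour of $y$ gives
\[\lambda_0(Q)=q^3+p^4,\qquad \lambda_1(Q)=2qp^2+p^2u^2=3p^2+p^4.\]
We have $\lambda_0(Q)=9$ at $t=3$. For $0<p\leq0.32$ we have
\[\lambda_0(Q)-\lambda_1(Q)=q^3-3p^2\geq(0.68)^3-3(0.32)^2>0.\]
So Lemma \ref{lem:balance} applies on $(1.68,2)$.

The chain $G_{m,n}$ is obtained from a chain of $2m+n$ copies of $I$ by subdividing some edges once. By Lemma \ref{lem:chainconn}, its dual is a simple $3$-connected planar graph with some edges doubled. The dual is not Eulerian, because $G_{m,n}$ contains a triangle.
\end{proof}

\appendix
\section{The weights of $R$}\label{app}

In this appendix we prove \eqref{eq:bounds}. One application of \eqref{eq:rec} gives
\[E_1=1-3p+3p^2-2p^3+p^4,\qquad D_1=M_1=2p^2+p^4,\qquad N_1=1+4p+3p^2+p^3+p^4.\]
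A second gives
\begin{align*}
E_2&=1-5p+10p^2-11p^3+10p^4-6p^5+2p^6-p^7,\\
D_2&=p^2-5p^3+p^4-5p^5-p^7,\\
M_2&=-p^2-7p^3-3p^4-5p^5-p^7,\\
N_2&=-(1+7p+17p^2+15p^3+10p^4+6p^5+p^6+p^7).
\end{align*}
By Lemma \ref{lem:legs}, the weights of $R=L(A_2)$ are
\begin{align*}
E&=1-7p+(8-36p)p^2+(31-23p)p^4+(27-9p)p^6+(9-2p)p^8+p^{10},\\
D&=(13+2p)p^2+(38-8p)p^4+(27-7p)p^6+(9-2p)p^8+p^{10},\\
M&=(11+2p)p^2+(36-4p)p^4+(27-7p)p^6+(9-2p)p^8+p^{10},\\
N&=13p+(25+32p)p^2+(42+5p)p^4+(27-6p)p^6+(9-2p)p^8+p^{10}.
\end{align*}
Let $0<p\leq1/25$. Every bracket is positive, which gives the lower bounds in \eqref{eq:bounds}. In each line, the terms from $p^4$ onwards sum to less than $43p^4<p^2/10$. The four brackets multiplying $p^2$ are at most $8$, $13.08$, $11.08$ and $26.28$, respectively. This gives the upper bounds.

\end{document}
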